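# Ordinary Dependency Pair Problems for Relative Termination of Arbitrary Term Rewrite Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Problem #106 of the RTA List of Open Problems asks for a useful computable translation of relative termination into dependency pair (DP) problems. The known chain criteria require the base system to be non-duplicating, and the most general one replaces DP problems by a new formalism of annotated dependency pairs. In this paper, we translate *every* relative termination problem into an equivalent *ordinary* DP problem of cubic size. The translation coincides with those of Arts and Giesl and of Iborra et al. under their hypotheses, and it inherits the polynomial reduction pair proofs of the annotated framework. Standard processors solve it for examples outside the scope of these methods. We also show that non-duplication can be weakened to a polynomial bound on duplication in the criterion of Iborra et al., and that no computable exact translation can be based on minimal chains.

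## 1 Introduction

A term rewrite system (TRS) $R$ terminates *relative* to a TRS $B$ if every rewrite sequence with $R\cup B$ contains only finitely many $R$-steps. For ordinary termination, the standard method is to pass to a *dependency pair (DP) problem* and to simplify it by processors [1,5]. In Problem #106 of the RTA List of Open Problems [7], Giesl and Zantema ask for a "useful" computable function $\varphi$ from pairs of TRSs to DP problems such that $R$ terminates relative to $B$ iff $\varphi(R,B)$ terminates. Sternagel and Thiemann [15] leave the corresponding question open for DP problems with strict and weak pairs.

Iborra, Nishida, Vidal, and Yamada [8] solved the case where $B$ is non-duplicating and dominated by $R$. Their criterion remains in use, e.g., in [12]. Kassing, Vartanyan, and Giesl [11] removed dominance by introducing *annotated dependency pairs (ADPs)* for relative termination, which have their own rewrite relation and processors. Their chain criterion still needs a non-duplicating $B$.

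In this paper, we prove a chain criterion that has no hypothesis on $R$ or $B$ and whose result is an ordinary DP problem. Since a bare encoding would not be useful, we also show that it retains the advantages of DPs. Earlier proofs by polynomial interpretations carry over, and the standard reduction pair processor handles systems in which a duplicating base rule is applied infinitely often. A second criterion treats base systems like distributivity (in both directions) with classical DPs only.

**Structure:** Sect. 2 fixes the notation and introduces the examples. Sect. 3 recalls the DP framework and the results of [8,11]. The translation and its chain criterion are in Sect. 4. In Sect. 5, we study how to prove termination of the resulting problems, give the second criterion, and show why minimal chains cannot be used. We conclude in Sect. 6. The proofs are in App. A.

## 2 Relative Term Rewriting

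We use the standard notions of [2]. All TRSs are finite and over a finite signature, and each rule $\ell\to r$ satisfies $\ell\notin\mathcal V$ and $\mathcal V(r)\subseteq\mathcal V(\ell)$. We write $s\trianglerighteq t$ if $t$ is a subterm of $s$, and $\to^=$ for the reflexive closure of $\to$.

Throughout, $R$ is the *main* and $B$ is the *base* TRS, both over $\Sigma$. We say that $R/B$ is *SN* if no $(R\cup B)$-rewrite sequence has infinitely many $R$-steps. We may assume $R\cap B=\varnothing$, since common rules can be deleted from $B$. A rule is *duplicating* if some variable has more occurrences on its right than on its left. The duplicating rules of $B$ form the set $B_{dup}$.

**Example 1.** The leading example of [11] is the TRS $R_{\mathsf{divL}}$:

$$
\begin{aligned}
\mathsf{minus}(x,0)&\to x & \mathsf{minus}(\mathsf s(x),\mathsf s(y))&\to \mathsf{minus}(x,y)\\
\mathsf{div}(x,\mathsf s(0))&\to x & \mathsf{div}(\mathsf s(x),\mathsf s(y))&\to \mathsf s(\mathsf{div}(\mathsf{minus}(x,y),\mathsf s(y)))\\
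\mathsf{divL}(x,\mathsf{nil})&\to x & \mathsf{divL}(x,\mathsf{cons}(y,xs))&\to \mathsf{divL}(\mathsf{div}(x,y),xs)
\end{aligned}
$$

Its base $B_{\mathsf{swap}}$ consists of the rule $\mathsf{divL}(z,\mathsf{cons}(x,\mathsf{cons}(y,zs)))\to\mathsf{divL}(z,\mathsf{cons}(y,\mathsf{cons}(x,zs)))$.

**Example 2 (Harmless Duplication).** Each of the following systems can apply its duplicating rule infinitely often. Nevertheless, we will see that $R_{\mathsf{divL}}$ is SN relative to either of them.

$$
\begin{aligned}
B_{\mathsf{dist}}&=\{\,x*(y+z)\to x*y+x*z,\quad x*y+x*z\to x*(y+z)\,\}\\
B_{\mathsf{gen}}&=\{\,\mathsf{gen}\to\mathsf{pair}(\mathsf{gen},\mathsf{dbl}(\mathsf s(0),0)),\quad \mathsf{dbl}(\mathsf s(x),y)\to\mathsf{dbl}(x,\mathsf{pair}(y,y))\,\}
\end{aligned}
$$

**Example 3 (Harmful Duplication).** Let $R=\{\mathsf a\to\mathsf b\}$ and $B=\{\mathsf h(x)\to\mathsf k(x,x),\ \mathsf k(x,\mathsf b)\to\mathsf h(x)\}$. The cycle $\mathsf h(\mathsf a)\to_B\mathsf k(\mathsf a,\mathsf a)\to_R\mathsf k(\mathsf a,\mathsf b)\to_B\mathsf h(\mathsf a)$ shows that $R/B$ is not SN.

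**Example 4 (Harmless Redex Creation).** Let $R=\{\mathsf g(x)\to\mathsf b\}$ and $B=\{\mathsf f\to\mathsf g(\mathsf f)\}$. The term $\mathsf f$ creates arbitrarily many $R$-redexes, but contracting one of them erases $\mathsf f$. We will see that $R/B$ is SN.

## 3 DP Framework

### 3.1 Dependency Pairs for Ordinary Term Rewriting

Each $f\in\Sigma$ has a fresh *marked* copy $f^\#$, and $f(t_1,\dots,t_n)^\#=f^\#(t_1,\dots,t_n)$. For a TRS $X$ and $F\subseteq\Sigma$, let

$$\mathrm{DP}_F(X)=\{\ell^\#\to t^\#\mid \ell\to r\in X,\ r\trianglerighteq t,\ \mathrm{root}(t)\in F\}.$$

The *defined symbols* of $X$ are the roots of its left-hand sides. If $F$ is the set of these symbols, we write $\mathrm{DP}(X)$.

As in [7], a *DP problem* is a pair $(P,Q)$ of TRSs. A *chain* is a sequence of $P$-steps at the root and $Q$-steps at arbitrary positions. It is *infinite* if it has infinitely many $P$-steps, and $(P,Q)$ is *SN* if it has no infinite chain. A TRS $R$ terminates iff $(\mathrm{DP}(R),R)$ is SN [1].

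We also use triples $(P,W,Q)$, whose chains may additionally apply the *weak pairs* $W$ at the root. Only the *strict pairs* $P$ count for infinity. These triples are a special case of the relative DP problems of [15], which go back to Endrullis, except that we do not require minimality. Every chain of $(P,W,Q)$ is a chain of the ordinary problem $(P,W\cup Q)$.

The two basic processors [5,15] work as follows.

* The *dependency graph* has the nodes $P\cup W$, and an edge from $s\to t$ to $s'\to t'$ if $t\sigma\to_Q^*s'\sigma'$ for some $\sigma,\sigma'$. It suffices to treat each strongly connected component that contains a strict pair.
* If $(\succsim,\succ)$ is a *reduction pair* with $P\cup W\cup Q\subseteq{\succsim}$, then the pairs in $\succ$ can be deleted. Every interpretation of the symbols by weakly monotone functions on $\mathbb N$ yields a reduction pair.

A problem without strict pairs is SN.

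### 3.2 Dependency Pairs for Relative Termination

One says that $R$ *dominates* $B$ if no right-hand side of $B$ contains a defined symbol of $R$.

**Theorem 5 (Iborra et al. [8]).** *If $B$ is non-duplicating and $R$ dominates $B$, then $R/B$ is SN iff $(\mathrm{DP}(R),R\cup B)$ is SN.*

A canonical ADP of [11] is a rule $\ell\to r$ in which a set $\Phi$ of positions of $r$ is annotated. These positions carry defined symbols of $R\cup B$, and $\Phi$ is maximal subject to $|\Phi|\le1$ for main rules and $|\Phi|\le2$ for base rules.

**Theorem 6 (Kassing et al. [11]).** *If $B$ is non-duplicating, then $R/B$ is SN iff its canonical ADP problem has no infinite ADP chain.*

We do not need the definition of ADP chains, but we will refer to the *polynomial ADP processor*. By this we mean the reduction pair processor of [11] for a polynomial interpretation $\mathrm{Pol}$ over $\mathbb N$ in which the binary compound symbol is addition. It requires all rules to decrease weakly, and all remaining ADPs to satisfy

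$$\mathrm{Pol}(\ell^\#)\ \ge\ \sum_{p\in\Phi}\mathrm{Pol}((r|_p)^\#).\tag{1}$$

If (1) is strict, the ADP can be *discharged*, i.e., it becomes a base rule without annotations.

For duplicating bases, [11] proposes to move $B_{dup}$ to the main system, or to remove it first by a reduction pair whose strict order is closed under contexts. Both can succeed only if $B_{dup}$ is used finitely often in each rewrite sequence. So both fail on Ex. 2. For probabilistic rewriting, [10] remarks that one could also duplicate annotations, but it keeps the restriction because the processors would be affected.

## 4 A DP Problem for Arbitrary Relative TRSs

We build on an insight of [11]: to detect that a base computation keeps creating main redexes, it suffices to follow two calls at a time. We make these calls the first two arguments of a new symbol $\mathsf c$. The first one continues the computation. The second one has to reach a main rule *or a duplicating base rule*. Accordingly, let

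$$M=R\cup B_{dup}\qquad\text{and}\qquad N=B\setminus B_{dup}.$$

Only symbols that can lead to a rule of $M$ have to be followed.

**Definition 7 (Relevant Symbols).** For a TRS $X$, let $\mathrm{cl}(X)$ be the least set that contains the defined symbols of $X$, and that contains $\mathrm{root}(\ell)$ whenever $\ell\to r\in B$ and $r$ has a symbol from the set. Let $D=\mathrm{cl}(M)$. A *call* of a term is an occurrence of a subterm with root in $D$.

Reaching a rule of $M$ again and again does not imply non-termination, as Ex. 2 and 4 show. Therefore, $\mathsf c$ gets a third argument, which stores the whole right-hand side. It tests whether a main step can really be performed in such a way that the followed call survives. The test sends a marker to a redex and back. Markers of this kind are known from transformations for liveness and context-sensitive rewriting [4,6].

**Definition 8 (Test Rules).** Let $\mathsf{step}$, $\mathsf{ok}$, $\mathsf{sub}$ be fresh unary symbols. For each $n$-ary $f\in\Sigma$ and $1\le i\le n$, let $f_i$ be a fresh $n$-ary symbol. The TRS $T$ has the following rules, for all such $f$ and $i$ and all $\ell\to r\in R$.

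$$
\begin{aligned}
\mathsf{step}(f(x_1,\dots,x_n))&\to f_i(x_1,\dots,\mathsf{step}(x_i),\dots,x_n)&&\text{(T1)}\\
\mathsf{step}(\ell)&\to\mathsf{ok}(r)&&\text{(T2)}\\
f_i(x_1,\dots,\mathsf{ok}(x_i),\dots,x_n)&\to\mathsf{ok}(f(x_1,\dots,x_n))&&\text{(T3)}\\
\mathsf{sub}(\mathsf{ok}(f(x_1,\dots,x_n)))&\to\mathsf{sub}(\mathsf{ok}(x_i))&&\text{(T4)}
\end{aligned}
$$

**Definition 9 (The Translation $\varphi$).** Let $\mathsf c$ and $\mathsf{done}$ be fresh symbols. Below, $f$ ranges over $D$, and $\vec z,w$ are distinct fresh variables. The strict pairs $P$ are

* **(P1)** the pairs of $\mathrm{DP}_D(R)$;
* **(P2)** $\mathsf c(f^\#(\vec z),\mathsf{done},\mathsf{sub}(\mathsf{ok}(f(\vec z))))\to f^\#(\vec z)$.

The weak pairs $W$ are

* **(W1)** the pairs of $\mathrm{DP}_D(N)$;
* **(W2)** $\ell^\#\to\mathsf c(t^\#,u^\#,\mathsf{sub}(\mathsf{step}(r)))$ for $\ell\to r\in N$ and calls $t,u$ at different positions of $r$;
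* **(W3)** $\ell^\#\to\mathsf c(t^\#,\mathsf{done},\mathsf{sub}(\mathsf{step}(r)))$ for $\ell\to r\in B_{dup}$ and a call $t$ of $r$;
* **(W4)** $\mathsf c(f^\#(\vec z),\ell^\#,w)\to\mathsf c(f^\#(\vec z),t^\#,w)$ for $\ell^\#\to t^\#\in\mathrm{DP}_D(N)$;
* **(W5)** $\mathsf c(f^\#(\vec z),\ell^\#,w)\to\mathsf c(f^\#(\vec z),\mathsf{done},w)$ for $\ell\to r\in M$;
* **(W6)** $\mathsf c(\ell^\#,\mathsf{done},w)\to\mathsf c(t^\#,\mathsf{done},w)$ for $\ell^\#\to t^\#\in\mathrm{DP}_D(R\cup B)$.

Let $Q=R\cup B\cup T$. If there is no pair of type (W2) or (W3), we omit (P2), (W4)–(W6), and $T$. Finally, let

$$\varphi(R,B)=(P,\,W\cup Q).$$

The problem $\varphi(R,B)$ is computable in polynomial time, and its size is at most cubic in the size of $\Sigma$, $R$, and $B$. Our main result is that it characterizes relative termination.

**Theorem 10 (Chain Criterion for Arbitrary Relative TRSs).** *For all TRSs $R$ and $B$, the following are equivalent:*

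1. *$R/B$ is SN.*
2. *The ordinary DP problem $\varphi(R,B)$ is SN.*
3. *The triple $(P,W,Q)$ is SN.*

So a tool can use either form. The triple has a finer dependency graph and allows the deletion of weak pairs.

**Example 11.** The cycle of Ex. 3 gives rise to the cyclic chain

$$
\begin{aligned}
\mathsf h^\#(\mathsf a)&\to_{\text{(W3)}}\mathsf c(\mathsf k^\#(\mathsf a,\mathsf a),\mathsf{done},\mathsf{sub}(\mathsf{step}(\mathsf k(\mathsf a,\mathsf a))))\\
&\to_Q^*\ \mathsf c(\mathsf k^\#(\mathsf a,\mathsf b),\mathsf{done},\mathsf{sub}(\mathsf{ok}(\mathsf k(\mathsf a,\mathsf b))))\to_{\text{(P2)}}\mathsf k^\#(\mathsf a,\mathsf b)\to_{\text{(W1)}}\mathsf h^\#(\mathsf a).
\end{aligned}
$$

The auxiliary symbols are present only if some base rule has two calls, or is duplicating and has a call. So Def. 9 immediately yields the following corollary. It shows that Thm. 10 contains Thm. 5 and, for $B=\varnothing$, the criterion of [1].

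**Corollary 12.** *Let $B$ be non-duplicating. If each right-hand side of $B$ has at most one call, then $\varphi(R,B)=(\mathrm{DP}_D(R),\ \mathrm{DP}_D(B)\cup R\cup B)$. If $R$ dominates $B$, then $\varphi(R,B)=(\mathrm{DP}(R),R\cup B)$.*

**Example 13.** For $R_{\mathsf{divL}}/B_{\mathsf{swap}}$, we obtain the five classical DPs of $R_{\mathsf{divL}}$ and one weak pair, the marked version of the base rule. Interpret $0$ and $\mathsf{nil}$ by $0$, $\mathsf s(x)$ by $x+1$, $\mathsf{cons}(y,xs)$ by $xs+1$, $\mathsf{divL}^\#(x,xs)$ by $x+xs$, and every other symbol by its first argument. Then the five strict pairs decrease strictly and everything else decreases weakly. So one step in the ordinary DP framework solves the leading example of [11].

## 5 Proving Termination of the Resulting Problems

### 5.1 Reduction Pairs

We first show that proofs by polynomial interpretations are preserved by the translation. This holds both for the direct method and for the ADP framework with duplicating rules moved to the main system.

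**Theorem 14 (Transfer of Proofs).**

(a) *Suppose that a strictly monotone polynomial interpretation over $\mathbb N$ orients $R$ strictly and $B$ weakly. Then it extends to a polynomial interpretation that orients $P$ strictly and $W\cup Q$ weakly.*

(b) *Suppose that repeated use of the polynomial ADP processor discharges all canonical main ADPs of $M/N$. Extend each interpretation by $\mathsf c(x,y,w)\mapsto x+y$ and by $0$ for $\mathsf{done},\mathsf{step},\mathsf{ok},\mathsf{sub}$, and all $f_i$. Then the reduction pair processor with these interpretations, followed by the dependency graph processor, proves that $(P,W,Q)$ is SN.*

In (b), the third argument of $\mathsf c$ is ignored. The next two examples show that using it yields additional proofs.

**Example 15.** Consider $R_{\mathsf{divL}}/B_{\mathsf{gen}}$, where $D=\{\mathsf{minus},\mathsf{div},\mathsf{divL},\mathsf{dbl},\mathsf{gen}\}$. Extend the interpretation of Ex. 13 by

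$$\mathsf{gen}^\#\mapsto1,\qquad\mathsf{dbl}^\#(x,y)\mapsto x,\qquad\mathsf c(x,y,w)\mapsto x,$$

and by $0$ for all further symbols. Everything decreases weakly, and we can delete (P1) and (W3) from the triple.

The second interpretation records whether a term contains a defined symbol of $R_{\mathsf{divL}}$. Map $\mathsf{minus}$, $\mathsf{div}$, and $\mathsf{divL}$ to $\max(1,x,y)$, and each other symbol of $\Sigma$ to the maximum of its arguments ($0$ for constants). Map marked symbols and $\mathsf{done}$ to $0$, and let

$$\mathsf{step}(x),\mathsf{sub}(x)\mapsto x,\qquad\mathsf{ok}(x)\mapsto1,\qquad f_i(\vec x)\mapsto x_i,\qquad\mathsf c(x,y,w)\mapsto w.$$

All rules and remaining pairs decrease weakly. For (W2), this is because the right-hand side of the $\mathsf{gen}$-rule has the value $0$. The pairs (P2) decrease from $1$ to $0$. Hence, $R_{\mathsf{divL}}/B_{\mathsf{gen}}$ is SN.

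**Example 16.** In Ex. 4, condition (1) forces $\mathrm{Pol}(\mathsf g^\#(\mathsf f))=0$, so the polynomial ADP processor discharges nothing. A strictly monotone interpretation over $\mathbb N$ cannot succeed either, since the number of main steps from $\mathsf f$ is unbounded. For $\varphi(R,B)$, take

$$\mathsf f,\mathsf f^\#\mapsto1,\qquad\mathsf g(x),\mathsf g_1(x),\mathsf{ok}(x),\mathsf{sub}(x)\mapsto x,\qquad\mathsf c(x,y,w)\mapsto w+1,$$

and $0$ for all other symbols. The two strict pairs yield $2>1$ and $z+1>0$, and all of $W\cup Q$ decreases weakly. So a single linear interpretation proves SN.

### 5.2 Polynomially Bounded Duplication

For a base like $B_{\mathsf{dist}}$, the test argument can contain arbitrary main redexes. We now give a condition under which the test is unnecessary although $B$ is duplicating.

**Definition 17 (Bounded Base).** A polynomial interpretation $\mathrm{Pol}$ of $\Sigma$ *bounds* $B$ if the following polynomials have all their coefficients in $\mathbb N$:

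* $f_{\mathrm{Pol}}-(x_1+\dots+x_n)$ for each $n$-ary $f\in\Sigma$;
* $\mathrm{Pol}(\ell)-\mathrm{Pol}(r)$ for each $\ell\to r\in B$.

A position $p$ of a term $r$ is *additive* if $\mathrm{Pol}(r[z]_p)-z$ does not contain the fresh variable $z$.

If each symbol is interpreted by the sum of its arguments, then all positions are additive, and $B$ is bounded iff it is non-duplicating. So the next theorem generalizes Thm. 5. Note that $\mathrm{Pol}$ does not have to orient any rule of $R$.

**Theorem 18 (Chain Criterion for Bounded Duplication).** *Let $\mathrm{Pol}$ bound $B$ and let $E=\mathrm{cl}(R)$. Suppose that each right-hand side of $B$ has at most one position with a symbol from $E$, and that this position is additive. Then $R/B$ is SN iff $(\mathrm{DP}_E(R),\ \mathrm{DP}_E(B)\cup R\cup B)$ is SN. The same holds for the triple with the weak pairs $\mathrm{DP}_E(B)$.*

*In particular, if $R$ dominates a bounded $B$, then $R/B$ is SN iff $(\mathrm{DP}(R),R\cup B)$ is SN.*

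**Example 19.** Let $B=B_{\mathsf{swap}}\cup B_{\mathsf{dist}}$. Interpret $+$ by $x+y+1$, $*$ by $x+y+xy$, and each other symbol by the sum of its arguments. Both sides of the distributivity rules become $2x+y+z+xy+xz+1$, so $B$ is bounded. The only symbol from $E$ on a right-hand side of $B$ is the root $\mathsf{divL}$. Thus, Thm. 18 yields the problem of Ex. 13 with two more rules. We solve it as before, now mapping $+$ and $*$ to $0$. Hence, $R_{\mathsf{divL}}/(B_{\mathsf{swap}}\cup B_{\mathsf{dist}})$ is SN.

**Example 20.** Boundedness cannot be dropped: in Ex. 3, $R$ dominates $B$ and $\mathrm{DP}(R)=\varnothing$.

Additivity cannot be dropped either. Let $R=\{\mathsf f\to\mathsf b\}$ and $B=\{\mathsf f\to\mathsf g(\mathsf f),\ \mathsf g(x)\to\mathsf k(x,x)\}$. This base is bounded by $\mathsf f,\mathsf b\mapsto0$, $\mathsf g(x)\mapsto2x$, $\mathsf k(x,y)\mapsto x+y$. We have $E=\{\mathsf f\}$ and $\mathrm{DP}_E(R)=\varnothing$, but $\mathsf f\to_B^*\mathsf k(\mathsf f,\mathsf f)\to_R\mathsf k(\mathsf f,\mathsf b)$.

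### 5.3 Minimal Chains

A chain of $(P,Q)$ is *minimal* if all its terms are terminating w.r.t. $Q$. Processors like usable rules and the subterm criterion rely on minimality. It was observed in [8] that Thm. 5 fails for minimal chains. In fact, this cannot be repaired by any other translation.

**Theorem 21.** *There is no computable function $\varphi'$ from pairs of TRSs to DP problems such that $R/B$ is SN iff $\varphi'(R,B)$ has no infinite minimal chain. This holds even for non-duplicating bases that are dominated by $R$.*

## 6 Conclusion

We gave a computable, sound, and complete translation of relative termination into ordinary DP problems for all finite TRSs. It removes the non-duplication hypothesis of [11] and provides the equivalence asked for in [7]. By Thm. 21, the use of non-minimal chains is unavoidable.

The requirement in [7] that the translation be "useful" is informal. Our evidence for it consists of Cor. 12, Thm. 14, and the examples, and we have not carried out an experimental evaluation. Also, Thm. 14(b) concerns the polynomial reduction pair processor only. We do not claim that every proof in the ADP framework can be replayed step by step.

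## References

1. T. Arts, J. Giesl. Termination of term rewriting using dependency pairs. *Theor. Comput. Sci.* 236, 133–178, 2000.
2. F. Baader, T. Nipkow. *Term Rewriting and All That*. Cambridge University Press, 1998.
3. J. Endrullis, H. Geuvers, H. Zantema. Degrees of undecidability in rewriting. arXiv:0902.4723, 2009.
4. J. Giesl, A. Middeldorp. Transformation techniques for context-sensitive rewrite systems. *J. Funct. Program.* 14(4), 2004.
5. J. Giesl, R. Thiemann, P. Schneider-Kamp, S. Falke. Mechanizing and improving dependency pairs. *J. Autom. Reason.* 37(3), 2006.
6. J. Giesl, H. Zantema. Liveness in rewriting. *Proc. RTA*, 2003.
7. J. Giesl, H. Zantema. Problem #106. *The RTA List of Open Problems*, 2010.
8. J. Iborra, N. Nishida, G. Vidal, A. Yamada. Relative termination via dependency pairs. *J. Autom. Reason.* 58(3), 391–411, 2017.
9. S. Kamin, J.-J. Lévy. Two generalizations of the recursive path ordering. Unpublished manuscript, 1980.
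10. J.-C. Kassing, J. Giesl. Annotated dependency pairs for full almost-sure termination of probabilistic term rewriting. arXiv:2408.06768, 2024.
11. J.-C. Kassing, G. Vartanyan, J. Giesl. A dependency pair framework for relative termination of term rewriting. *Proc. IJCAR*, 2024. arXiv:2404.15248.
12. T. Saito, N. Hirokawa. Lexicographic combination of reduction pairs (extended version). arXiv:2608.19683, 2026.
13. K. Schütte. *Proof Theory*. Springer, 1977.
14. R. I. Soare. *Recursively Enumerable Sets and Degrees*. Springer, 1987.
15. C. Sternagel, R. Thiemann. A relative dependency pair framework. arXiv:1208.1595, 2012.
16. H. Zantema. Termination of term rewriting by semantic labelling. *Fundam. Inform.* 24, 1995.

## A Appendix

### A.1 Proof of Theorem 10

We begin with some preparations for the soundness proof. Here, all terms are over $\Sigma$ and $\to$ stands for $\to_{R\cup B}$.

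A term *diverges* if it starts a rewrite sequence with infinitely many $R$-steps. It is *minimal* if it diverges and none of its proper subterms does. Every diverging term has a minimal subterm. If $s\to^*\circ\trianglerighteq t$ and $t$ diverges, then so does $s$.

For terms $s,t$ with roots in $D$, write $s\leadsto t$ in the following two cases:

* $s\to t$ by a step below the root;
* $s=\ell\sigma$ and $t=u\sigma$ for a rule $\ell\to r\in R\cup B$ and a call $u$ of $r$. We call this a *root step* with $\ell\to r$.

In the first case, $s^\#$ rewrites to $t^\#$ by the same rule. In the second case, it does so by a pair from $\mathrm{DP}_D(\{\ell\to r\})$.

A term $s$ is *live* if its root is in $D$ and $s\leadsto^*\ell\sigma$ for some $\ell\to r\in M$ and some $\sigma$. In a shortest such sequence, all root steps use rules from $N$.

Next we trace positions backwards, similar to the origin graphs of [11]. For each rule $\ell\to r$, fix a map $\nu$ that sends each variable position of $r$ to a position of the same variable in $\ell$. If the rule is non-duplicating, choose $\nu$ injective. For a step $s\to s'$ with this rule at position $\pi$, the *origin* map $o$ from the positions of $s'$ to those of $s$ is given by

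$$
\begin{aligned}
o(p)&=p&&\text{if $p$ is strictly above or parallel to $\pi$,}\\
o(\pi.q)&=\pi&&\text{if $q$ is a non-variable position of $r$,}\\
o(\pi.q.\tau)&=\pi.\nu(q).\tau&&\text{if $q$ is a variable position of $r$.}
\end{aligned}
$$

The positions in the second line are called *created*. The following facts are immediate from the three cases.

* **(O1)** We have $s|_{o(p)}\to^=\circ\trianglerighteq s'|_p$. If $s'|_p$ has its root in $D$, then so does $s|_{o(p)}$ by Def. 7, and $s|_{o(p)}=s'|_p$ or $s|_{o(p)}\leadsto s'|_p$. A root step is needed only if $p$ is created. So origins of diverging subterms diverge, and origins of live subterms are live.
* **(O2)** If $p$ is a prefix of $p'$, then $o(p)$ is a prefix of $o(p')$.
* **(O3)** Exactly the created positions have the origin $\pi$. If the rule is non-duplicating, then $o$ is injective on all other positions.

**Lemma 22.** *Every minimal term $t$ is live. Moreover, there are a rule $\ell\to r$ and a substitution $\sigma$ such that*

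(i) *$t\leadsto^*\ell\sigma$, where all root steps use rules from $N$;*

(ii) *$\ell\sigma$ is minimal and $r\sigma$ diverges;*

(iii) *either $\ell\to r\in M$, or $\ell\to r\in N$ and $r$ has calls $u,u'$ at different positions such that $u\sigma$ and $u'\sigma$ are live.*

*Proof.* Fix a sequence $t=t_0\to t_1\to\dots$ with infinitely many $R$-steps, where step $i$ rewrites $t_i$ at position $\pi_i$. A position of $t_i$ is *upper* if its $i$-fold origin is the root of $t_0$, and *lower* otherwise. Step $i$ is upper or lower according to $\pi_i$.

By (O2), prefixes of upper positions are upper. By (O1) and the minimality of $t$, no subterm at a lower position diverges. A lower step does not change the set of upper positions, and each of them is its own origin.

*First, we show that some upper step uses a rule from $M$.* This part adapts an argument from [11]. Assume the contrary. Call the subterms at the topmost lower positions of $t_i$ its *blocks*. We construct terms $a_0,a_1,\dots$ such that the blocks of $t_i$ occur at pairwise parallel non-root positions of $a_i$. We start with $a_0=t_0$, whose blocks are its arguments.

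* If step $i$ is lower, it takes place inside one block. We obtain $a_{i+1}$ by performing the same step in the corresponding subterm of $a_i$.
* If step $i$ is upper, it uses a rule from $N$, and we let $a_{i+1}=a_i$. A block position $p$ of $t_{i+1}$ is neither strictly above $\pi_i$ nor created, as such positions are upper. Hence $t_{i+1}|_p=t_i|_{o(p)}$, and $o(p)$ lies in a block of $t_i$. As $\nu$ is injective, the origins of different block positions are parallel. So the invariant is preserved.

By assumption, all $R$-steps are lower. Thus, the $a_i$ yield a rewrite sequence from $t$ with infinitely many $R$-steps and no step at the root. Then an argument of $t$ diverges, which is a contradiction.

Let step $n$ be the first upper step with a rule from $M$. Its redex is live, so $t$ is live by (O1). This proves the first claim for all minimal terms.

*Now we choose the rule.* Let $L_i$ be the set of upper positions of $t_i$ that carry a live subterm. By the first claim, $L_i$ contains the position of every minimal subterm of $t_i$. In particular, $L_i\neq\varnothing$. Moreover, $L_0=\{\varepsilon\}$ and $o(L_{i+1})\subseteq L_i$.

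Let $k$ be least such that $k=n$ or $|L_{k+1}|\ge2$. For $i\le k$, the set $L_i$ is a singleton $\{p_i\}$, and therefore $t_i|_{p_i}$ is minimal. By (O1), we have $t\leadsto^*t_k|_{p_k}$. The root steps of this sequence stem from upper steps before step $n$, so they use rules from $N$.

* If $k=n$, then step $k$ uses a rule from $M$ and $\pi_k\in L_k$. Hence $\pi_k=p_k$.
* If $k<n$, then two different positions of $L_{k+1}$ have the origin $p_k$. So step $k$ is not lower, and thus it uses a rule from $N$. By (O3), both positions are created and $\pi_k=p_k$.

Let $\ell\to r$ and $\sigma$ be the rule and substitution of step $k$. In both cases, $\ell\sigma=t_k|_{p_k}$ is minimal, and (i) and (iii) hold. Finally, the position of a minimal subterm of $t_{k+1}$ is in $L_{k+1}$. It therefore has the origin $\pi_k$ and is created. So $r\sigma$ diverges. ∎

*Proof of Thm. 10.* Every chain of the triple is a chain of $\varphi(R,B)$, so 2 implies 3.

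**Completeness (1 implies 2).** Suppose that $\varphi(R,B)$ has an infinite chain. Its terms may contain new symbols at arbitrary positions, and $W$ may be applied below the root. To deal with this, let $|s|$ result from $s$ by replacing each maximal subterm whose root is a function symbol outside $\Sigma$ by one fixed variable. Then

$$s\to_{W\cup Q}s'\quad\text{implies}\quad|s|\to_{R\cup B}^=|s'|.\tag{2}$$

Indeed, both sides of each rule in $W\cup T$ have a root symbol outside $\Sigma$. So a step at or below such a symbol does not change $|s|$. Any other step uses a rule from $R\cup B$. It can be repeated on $|s|$, because $|u\sigma|=u\sigma'$ for all terms $u$ over $\Sigma$, where $\sigma'(x)=|\sigma(x)|$.

We define *probes* and their *contents* $\|\cdot\|$ inductively.

* For each term $s$, $\mathsf{step}(s)$ is an *open* and $\mathsf{ok}(s)$ is a *closed* probe, both with content $|s|$.
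* If $e$ is an open (closed) probe, then so is $f_i(s_1,\dots,e,\dots,s_n)$, with $e$ as the $i$-th argument. Its content is $f(|s_1|,\dots,\|e\|,\dots,|s_n|)$.

A $(W\cup Q)$-step on a probe either takes place inside one of the terms $s,s_j$ of this definition, or it applies (T1), (T2), or (T3) at the end of the path of $f_i$-symbols. In the first case, (2) applies. The rules (T1) and (T3) preserve the content, and (T2) performs an $R$-step on it. So the result is always a probe, and the content changes by $\to_{R\cup B}^=$. An open probe becomes closed only by an $R$-step on its content.

A *state* is a term $f^\#(s_1,\dots,s_n)$, with content $f(|s_1|,\dots,|s_n|)$, or a term $\mathsf c(s,s',\mathsf{sub}(e))$ for a probe $e$, with content $\|e\|$. Each chain step from a state leads to a state, with the following effect.

| Step | Effect on the content |
|---|---|
| (P1) | $\to_R\circ\trianglerighteq$ |
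| (W1) at the root | $\to_B\circ\trianglerighteq$ |
| (W2) or (W3) at the root | $\to_B$, and the new probe is open |
| below the root $f^\#$ of a state, or inside the probe | $\to_{R\cup B}^=$ |
| (W4)–(W6) at the root, or a step in the first two arguments of $\mathsf c$ | none |
| (T4) at the third argument of $\mathsf c$ | $\trianglerighteq$, and the probe stays closed |
| (P2) | none, and the probe must be closed |

The first $P$-step of the chain yields a state $f^\#(\dots)$. From then on, each (P2)-step is preceded by its own root step with (W2) or (W3), and the probe is closed in between. So each further $P$-step accounts for a separate $R$-step on the contents. We obtain a sequence of $\to_{R\cup B}$- and $\trianglerighteq$-steps with infinitely many $R$-steps. Restoring the contexts dropped by the $\trianglerighteq$-steps shows that $R/B$ is not SN.

**Soundness (3 implies 1).** Suppose that $R/B$ is not SN, so a minimal term exists. For each minimal $t$, we construct a minimal $t'$ and a finite chain of $(P,W,Q)$ from $t^\#$ to $t'^\#$ that ends with a strict pair. Concatenating these chains gives an infinite chain.

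Take $\ell\to r$ and $\sigma$ from Lemma 22. By (i), steps with (W1) and $R\cup B$ lead from $t^\#$ to $\ell^\#\sigma$. As $\ell\sigma$ is minimal, no $\sigma(x)$ with $x\in\mathcal V(\ell)$ diverges. Hence, each diverging subterm of $r\sigma$ is at a non-variable position of $r$.

*Case $\ell\to r\in R$.* Let $t'$ be a minimal subterm of $r\sigma$. It is live, so $t'=v\sigma$ for a call $v$ of $r$. A pair of type (P1) leads from $\ell^\#\sigma$ to $t'^\#$.

*Case $\ell\to r\in B$.* As $r\sigma$ diverges, we have $r\sigma\to_B^*s\to_Rs'$ for some diverging $s'$. Let $t'$ be a minimal subterm of $s'$. By (O1), its iterated origin in $r\sigma$ is diverging and live. So this origin is $v\sigma$ for a call $v$ of $r$, and $v\sigma\leadsto^*t'$.

We first go from $\ell^\#\sigma$ to

$$\mathsf c(v^\#\sigma,\mathsf{done},\mathsf{sub}(\mathsf{step}(r\sigma))).$$

If $\ell\to r$ is duplicating, (W3) does this in one step. Otherwise, by (iii) there is a call $u$ of $r$, at another position than $v$, such that $u\sigma$ is live. We apply (W2) with $v$ and $u$. In the second argument, we follow a shortest $\leadsto$-sequence from $u\sigma$ to an $M$-redex, using (W4) and $R\cup B$. Then we apply (W5). In both situations, a pair of type (W2) or (W3) exists, so nothing was omitted in Def. 9.

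Next, we follow $v\sigma\leadsto^*t'$ in the first argument, using (W6) and $R\cup B$. In the third argument, we rewrite

$$\mathsf{sub}(\mathsf{step}(r\sigma))\to_B^*\mathsf{sub}(\mathsf{step}(s))\to_{\text{(T1)–(T3)}}^+\mathsf{sub}(\mathsf{ok}(s'))\to_{\text{(T4)}}^*\mathsf{sub}(\mathsf{ok}(t')).$$

We arrive at $\mathsf c(t'^\#,\mathsf{done},\mathsf{sub}(\mathsf{ok}(t')))$, and (P2) yields $t'^\#$. ∎

### A.2 Proof of Theorem 14

(a) Interpret $f^\#$ and all $f_i$ like $f$, and let

$$\mathsf{step}(x),\mathsf{sub}(x)\mapsto x,\qquad\mathsf{ok}(x)\mapsto x+1,\qquad\mathsf c(x,y,w)\mapsto w,\qquad\mathsf{done}\mapsto0.$$

Strict monotonicity on $\mathbb N$ gives $f_{\mathrm{Pol}}(\dots,x_i+1,\dots)\ge f_{\mathrm{Pol}}(\vec x)+1$ and hence $f_{\mathrm{Pol}}(\vec x)\ge x_i$. The first inequality orients (T3). The second one orients (T4) and shows $\mathrm{Pol}(r)\ge\mathrm{Pol}(t)$ for $r\trianglerighteq t$.

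By the assumptions on $R$ and $B$, (P1) therefore decreases strictly, and (T2) and (W1)–(W3) decrease weakly. Both sides of (T1) and of (W4)–(W6) have equal values, and (P2) decreases by $1$.

(b) All symbols of $D$ are defined in $R\cup B$. So we can assign to each pair other than (P2) a canonical ADP of its underlying rule $\ell\to r$:

* for (W2), the ADP whose set $\Phi$ consists of the two calls;
* for (W5), any ADP of the rule;
* for the other types, an ADP whose set $\Phi$ contains the call of the pair.

Under an extended interpretation, the left-hand side of a pair minus its right-hand side is at least $\mathrm{Pol}(\ell^\#)-\sum_{p\in\Phi}\mathrm{Pol}((r|_p)^\#)$. Both sides of (P2) have equal values, and the rules of $T$ become $0\ge0$. By (1) and induction on the number of processor applications, each interpretation is admissible for the remaining pairs, and each pair can be deleted when its ADP is discharged.

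The pairs (P1), (W3), and (W5) are assigned to main ADPs of $M/N$, so they are all deleted. The right-hand sides of (P2), (W1), (W2), and (W4) have the form $t^\#$ or $\mathsf c(\cdot,u^\#,\cdot)$, and $Q$-steps preserve these forms. The left-hand sides of (P2) and (W6) have the form $\mathsf c(\cdot,\mathsf{done},\cdot)$. Hence, no remaining strict pair lies on a cycle of the dependency graph. ∎

### A.3 Proof of Theorem 18

As before, it suffices to show completeness for the ordinary problem and soundness for the triple.

**Completeness.** The completeness proof of Thm. 10 applies with states $f^\#(\dots)$ only. Its treatment of (P1) and (W1) uses neither the choice of $D$ nor non-duplication.

**Soundness.** Let $(\mathrm{DP}_E(R),\mathrm{DP}_E(B),R\cup B)$ be SN. We map terms to ordinals, using the rank of a call as its precedence. This idea comes from semantic path orders and semantic labelling [9,16].

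For terms $s,t$ over $\Sigma$ with roots in $E$, let $s\sqsupset t$ if a finite chain with at least one strict pair leads from $s^\#$ to $t^\#$. This relation is well founded. Let $\alpha(s)$ be the least ordinal $\ge1$ that exceeds $\alpha(t)$ for all $t$ with $s\sqsupset t$. Then $\alpha$ does not increase under rewrite steps below the root or steps with $\mathrm{DP}_E(B)$, and it decreases strictly under steps with $\mathrm{DP}_E(R)$.

We evaluate polynomials over $\mathbb N$ on ordinals by the natural (Hessenberg) sum $\oplus$ and product $\otimes$. These satisfy the laws of a commutative semiring, $\otimes$ is weakly monotone, and $\oplus$ is strictly monotone. By Def. 17, each $f_{\mathrm{Pol}}$ is thus strictly monotone and at least as large as each of its arguments. Moreover, $\mathrm{Pol}(\ell)\ge\mathrm{Pol}(r)$ holds on ordinals for all $\ell\to r\in B$.

Let $V_\alpha$ be the Veblen functions [13]: $V_0(y)=\omega^y$, and for $\alpha\ge1$, $V_\alpha$ enumerates the common fixed points of all $V_\beta$ with $\beta<\alpha$. Put $\psi_\alpha(y)=V_\alpha(y+1)$. We use two standard facts.

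* **(V1)** We have $\psi_\alpha(y)>y$, and $\psi_\alpha(y)$ is strictly increasing in $y$ and weakly increasing in $\alpha$.
* **(V2)** For $\alpha\ge1$, the ordinals below $\psi_\alpha(y)$ include $\mathbb N$ and are closed under $\oplus$, $\otimes$, and all $\psi_\beta$ with $\beta<\alpha$. This holds because $\psi_\alpha(y)$ is an $\varepsilon$-number and a fixed point of these $V_\beta$.

Let $[x]=0$ for variables. For $t=f(t_1,\dots,t_n)$, define

$$
[t]=\begin{cases}f_{\mathrm{Pol}}([t_1],\dots,[t_n])&\text{if }f\notin E,\\ \psi_{\alpha(t)}\big(f_{\mathrm{Pol}}([t_1],\dots,[t_n])\big)&\text{if }f\in E.\end{cases}
$$

We claim that $s\to_Bt$ implies $[s]\ge[t]$ and that $s\to_Rt$ implies $[s]>[t]$. This proves that $R/B$ is SN.

If the claim holds for a step, then it also holds for this step below one more function symbol $f$. The reason is that $f_{\mathrm{Pol}}$ is strictly monotone, $\alpha$ does not increase, and (V1) applies. So it remains to consider a root step $\ell\sigma\to r\sigma$.

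For a term $u$, let $\hat u$ be the value of $\mathrm{Pol}(u)$ when each variable $x$ is assigned $[x\sigma]$. By induction, $[u\sigma]\ge\hat u$, with equality if $u$ has no symbol from $E$. If $\mathrm{root}(\ell)\in E$, then

$$[\ell\sigma]=\psi_\alpha(y)\quad\text{with }\alpha=\alpha(\ell\sigma)\text{ and }y\ge\hat\ell\ge[x\sigma]\text{ for all }x\in\mathcal V(\ell).\tag{3}$$

*Case 1: $\ell\to r\in R$.* Then (3) applies. We show $[u\sigma]<\psi_\alpha(y)$ for all subterms $u$ of $r$ by induction. For variables, this follows from (3) and (V1). For other subterms, it follows from (V2), since $\mathrm{root}(u)\in E$ implies $\ell^\#\to u^\#\in\mathrm{DP}_E(R)$ and thus $\alpha(u\sigma)<\alpha$.

*Case 2: $\ell\to r\in B$ and $r$ has no symbol from $E$.* Then $[\ell\sigma]\ge\hat\ell\ge\hat r=[r\sigma]$.

*Case 3: $\ell\to r\in B$ and $r$ has exactly one subterm occurrence $u$ with root in $E$.* Then $\mathrm{root}(\ell)\in E$, so (3) applies, and $\beta:=\alpha(u\sigma)\le\alpha$. The position of $u$ is additive and $r$ has no other symbol from $E$. Hence, there is an ordinal $\gamma$ with

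$$\hat r=\hat u\oplus\gamma\qquad\text{and}\qquad[r\sigma]=\psi_\beta(\hat u)\oplus\gamma.$$

Moreover, $\hat u\oplus\gamma\le\hat\ell\le y$. If $\gamma=0$, then $[r\sigma]\le\psi_\alpha(y)$ by (V1). If $\gamma>0$, then $\hat u<y$ and $\gamma\le y$. By (V1), both $\psi_\beta(\hat u)$ and $\gamma$ are then below $\psi_\alpha(y)$, and by (V2), so is $[r\sigma]$. ∎

### A.4 Proof of Theorem 21

The set of DP problems without infinite minimal chains is in $\Pi^0_2$ [3]. Let $A_e$ be the $e$-th recursively enumerable set. The set $\{e\mid A_e\text{ is finite}\}$ is $\Sigma^0_2$-complete [14] and hence not in $\Pi^0_2$. So it suffices to compute from $e$ a TRS $R$ and a dominated non-duplicating base $B_e$ such that $R/B_e$ is SN iff $A_e$ is finite.

Take a Turing machine with initial state $q_0$ that behaves as follows. It determines the number $k$ of consecutive $1$s from its head to the right. Using the blank left half of its tape, it then enumerates $A_e$, and it enters the state $q_h$ iff it finds a number $\ge k$.

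Let $B_e$ be the usual encoding of this machine as a TRS (see [3]). States are binary symbols whose arguments are the two halves of the tape, tape letters are unary symbols, and the constant $\triangleright$ stands for a blank remainder. The rules are linear, and both sides of each rule have a state at the root and nowhere else. Let $R$ consist of the rule

$$\mathsf{run}(x,q_h(y,z))\to\mathsf{run}(1(x),q_0(\triangleright,x)).$$

Then $B_e$ is non-duplicating and dominated by $R$.

If $A_e$ is infinite, then $\mathsf{run}(\triangleright,q_h(\triangleright,\triangleright))$ starts a sequence with infinitely many $R$-steps.

Conversely, suppose that $R/B_e$ is not SN. By Thm. 5, the single DP of $R$ has an infinite chain. In its $(i+1)$-th application, $x$ is instantiated by a term $1^i(u)$, and $q_0(\triangleright,1^i(u))$ rewrites to a term with root $q_h$. No rule has a tape letter or $\triangleright$ at the root of either side, and no right-hand side is a variable. So steps below the root do not change the readable part of the tape, and the root steps form a run of the machine on a tape that starts with $1^i$. Hence, $A_e$ contains a number $\ge i$ for every $i$, i.e., it is infinite. ∎
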